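\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\newcommand{\hchi}{\hat{\chi}}
\newcommand{\vol}{\widehat{\mathrm{vol}}_{\hat{\chi}}}

\begin{document}

\title{A short proof of the height formula\\ for Yuan's concave transform}
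\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Consider an adelic line bundle $\ol L$, with $L$ big, on an $n$-dimensional projective variety $X$ over a number field $K$. By adding up Witt Nystr\"om's Chebyshev transforms \cite{Nys14} and their non-archimedean analogues, Yuan \cite{Yua09} attached to $\ol L$ a concave function $c[\ol L]$ on the Okounkov body $\Delta(L)$ at a point $x_0$. He proved that its integral is at least $\vol(\ol L)/(n+1)!$, and conjectured equality.\footnote{Signs and normalizations are those of \cite{Ye26}.}

Ye \cite{Ye26} disproved the conjecture by computing the difference on a curve. If $L$ has degree $d$ and $P=L-dx_0$, then
$$\int_0^d c[\ol L](\al)\dd\al-\frac12\vol(\ol L)=[K:\Q]\,\hat h(P),$$
where $\hat h$ is the N\'eron--Tate height. Ye proves this as two inequalities, by two different methods.

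We prove it by a single computation. The sections of $mL$ that vanish to order at least $(d-\eps)m$ at $x_0$ can be identified with the sections of $m(P+\eps x_0)$. By the maximum principle, this identification distorts sup norms by a factor $e^{O(m)}$. The space has dimension only about $\eps m$, so the logarithm of its covolume changes by $O(\eps m^2)$. The arithmetic Hilbert--Samuel formula then gives
$$\frac12\vol(\ol L)=\int_0^{d-\eps}c[\ol L](\al)\dd\al+\frac12(\ol P+\eps\,\ol x_0)^2+O(\eps),$$
where $\ol P$ carries a flat metric. As $\eps\to0$, the middle term on the right tends to $\frac12\ol P^2=-[K:\Q]\hat h(P)$.

\subsection{Okounkov bodies and concave transforms}

Fix a regular point $x_0\in X(K)$ and local parameters $t=(t_1,\dots,t_n)$ there. Once a line bundle $H$ is trivialized near $x_0$, a nonzero section $s$ becomes a power series in $t$. Let $\nu(s)\in\mathbb N^n$ be its lexicographically least exponent. The set $\nu(H)$ of these exponents has $h^0(X,H)$ elements. The \textit{Okounkov body} $\Delta(L)$ is the closure of $\bigcup_{m\ge1}\frac1m\nu(mL)$; it is compact and convex.

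For $\al\in\nu(H)$, let $H^0(X,H)(\al)$ be the set of sections with lowest term exactly $t^\al$. For an adelic extension $\ol H$, put
$$F_v[\ol H](\al)=-\inf_{s\in H^0(X,H)(\al)}\log\|s\|_{v,\sup},\qquad F[\ol H](\al)=\sum_{v}n_vF_v[\ol H](\al).$$
Here $v$ runs over the places of $K$, with $n_v=2$ for complex $v$ and $n_v=1$ otherwise. Almost all terms vanish, and the sum is independent of the trivialization by the product formula. Multiplying sections gives
\begin{equation}\label{eq:super}
F[\ol H+\ol H'](\al+\al')\ge F[\ol H](\al)+F[\ol H'](\al').
\end{equation}
\textit{Yuan's transform} $c[\ol L]$ is the concave function on the interior $\Delta(L)^\circ$ that satisfies
\begin{equation}\label{eq:limit}
c[\ol L](\al)=\lim_{m\to\infty}\frac1mF[m\ol L](\al_m)\qquad\text{whenever }\al_m\in\nu(mL)\text{ and }\frac{\al_m}{m}\to\al;
\end{equation}
see \cite[Prop.~2.5]{Yua09}.

\subsection{Characteristic volume}

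Write $V=H^0(X,H)$, and let $B_v\subset V\otimes_KK_v$ be the closed unit ball of $\|\cdot\|_{v,\sup}$. Put
$$\hchi(\ol H)=\log\frac{\mathrm{vol}(\prod_vB_v)}{\mathrm{vol}(V_{\mathbb A_K}/V)},\qquad \vol(\ol L)=\limsup_{m\to\infty}\frac{(n+1)!}{m^{n+1}}\hchi(m\ol L).$$
The quantity to be computed is
$$D(\ol L)=\int_{\Delta(L)}c[\ol L](\al)\dd\al-\frac{1}{(n+1)!}\vol(\ol L).$$

\subsection{The case of curves}

\begin{theorem}[{\cite[Thm.~1.2]{Ye26}}]\label{thm:main}
Let $C$ be a curve of genus $g\ge1$ over $K$, let $x_0\in C(K)$, and let $\ol L$ be any adelic line bundle on $C$ with $\deg L=d>0$. Then
$$D(\ol L)=[K:\Q]\,\hat h(L-dx_0).$$
Thus $D(\ol L)$ vanishes exactly when $L-dx_0$ is torsion.
\end{theorem}

In \cite{Ye26}, the inequality $\ge$ comes from the $g+1$ largest elements of $\nu(mL)$. Their transforms are estimated on the Jacobian, using sup norm bounds in families of divisors, the adelic Poincar\'e bundle, and the determinant of a metrized Picard bundle. The inequality $\le$ comes from a monotonicity property of $D$, the Hodge index theorem, and the lower bound in the arithmetic Hilbert--Samuel formula, which is derived there from Faltings' Riemann--Roch theorem.

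We keep two ideas of \cite{Ye26}. The first is that $D(\ol L)$ is concentrated near the boundary of $\Delta(L)$, where the metric does not matter. The second is that a flat metric brings in $\hat h$ through the Hodge index theorem. The new step is Proposition~\ref{prop:tail}, which identifies the whole boundary contribution with the $\hchi$ of a single line bundle. The classical two-sided Hilbert--Samuel formula then gives both inequalities at once, so the constructions on the Jacobian and the monotonicity argument are not needed.

The proof occupies \S\S\ref{sec:norms}--\ref{sec:equality}. The two results of Arakelov theory that it quotes are stated as Theorems~\ref{thm:hodge} and~\ref{thm:HS}.

\subsection{The case of higher dimension}

Ye's lower bound in dimension $n\ge2$ also rests on the Picard bundle. In \S\ref{sec:higher} we recover it by the present method. That section is not used for Theorem~\ref{thm:main}.

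\begin{theorem}[{\cite[Thm.~1.3]{Ye26}}]\label{thm:higher}
Let $X$ be smooth of dimension $n\ge2$, and let $L$ be ample. Let
$$X=X_0\supset X_1\supset\cdots\supset X_{n-1}=C\supset X_n=\{x_0\}$$
be smooth subvarieties, where $X_i$ is a divisor in $X_{i-1}$ with local equation $t_i$ at $x_0$ and $C$ has genus $g\ge1$. For $0\le i\le n-2$, put $N_i=\shO_{X_i}(X_{i+1})$ and choose a real $\lambda_i>0$ with $\lambda_iL|_{X_i}-N_i$ nef. Put $u=L|_C-\deg(L|_C)x_0$ and $v_i=N_i|_C-\deg(N_i|_C)x_0$. Then
$$D(\ol L)\ge\frac{[K:\Q]}{\lambda_0\cdots\lambda_{n-2}}\int_{\Delta_{n-1}}\hat h\Big(u-\sum_{i=0}^{n-2}\frac{\al_i}{\lambda_i}v_i\Big)\dd\al_0\cdots\mathrm d\al_{n-2},$$
where $\Delta_{n-1}\subset\R^{n-1}$ is the standard simplex. Hence $D(\ol L)>0$ unless $u,v_0,\dots,v_{n-2}$ are all torsion.
\end{theorem}

\subsection{Notations and terminology}

Varieties are integral. Curves are smooth, projective and geometrically integral. Tensor products are written additively. The height $\hat h$ is half of the absolute canonical height attached to $\theta+[-1]^*\theta$, where $\theta$ is a theta divisor. It extends to a positive definite quadratic form on $\Pic^0(C)_\R$. At a finite place $v$, a uniformizer $\varpi_v$ has absolute value $q_v^{-1}$, where $q_v$ is the order of the residue field. Sums of values of $F[\ol H]$ run over the elements of $\nu(H)$ in the indicated range.

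In each argument we fix finitely many adelic line bundles, called the \textit{generators}. We say that $\ol H$ has \textit{size $O(m)$} if it is an integer combination of the generators with coefficients $O(m)$, where $m\ge1$. Implied constants may depend on the fixed geometric data, on the generators, and on the constants implied in the hypotheses. \textit{They never depend on the parameter $\eps$.} We write $O_v(m)$ for a quantity bounded in absolute value by $\kappa_vm$, where the $\kappa_v$ are such constants and $\kappa_v=0$ for almost all $v$.

Adelic metrics \cite{Zha95b} are continuous and coherent. So the logarithm of the ratio of two adelic metrics on the same line bundle is $O_v(1)$. For $\ol H$ of size $O(m)$, this gives:
\begin{equation}\label{eq:change}
\begin{gathered}
\text{changing the metrics of the generators changes}\\
\log\|s\|_{v,\sup}\text{ by }O_v(m)\quad\text{and}\quad F[\ol H](\al)\text{ by }O(m).
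\end{gathered}
\end{equation}

\section{Estimates for the sup norm}\label{sec:norms}

In this section $X$ is smooth. Choose a normal projective model $\mathcal X$ over $O_K$ to which the line bundles underlying the generators extend. For the resulting model metric at a finite place $v$, we have the standard formula
\begin{equation}\label{eq:model}
-\log\|s\|_{v,\sup}=\log q_v\cdot\min_\Gamma\frac{\ord_\Gamma(s)}{\ord_\Gamma(\varpi_v)},
\end{equation}
where $\Gamma$ runs over the components of the fiber of $\mathcal X$ at $v$. Indeed, by normality a section has norm at most $1$ exactly when it has no pole along any $\Gamma$, and one applies this to the sections $\varpi_v^as^b$.

The first lemma is an elementary case of the Gelfond--Mahler principle that sup norms are almost multiplicative. Related estimates appear in \cite[Prop.~4.2, Lem.~6.2]{Ye26}.

\begin{lemma}\label{lem:division}
Let $Y\subset X$ be a smooth divisor with canonical section $1_Y$, and include an adelic extension of $\shO(Y)$ among the generators. Let $\ol H$ have size $O(m)$, and let $0\le k=O(m)$. Then every nonzero $s\in H^0(X,H)$ satisfies
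$$\log\|s\cdot1_Y^k\|_{v,\sup}=\log\|s\|_{v,\sup}+O_v(m).$$
\end{lemma}

\begin{proof}
At the finite places we may use the model metrics, by \eqref{eq:change}. The claim then follows from \eqref{eq:model}, because $\ord_\Gamma(s\cdot1_Y^k)=\ord_\Gamma(s)+k\,\ord_\Gamma(1_Y)$, and $\ord_\Gamma(1_Y)=0$ for all but finitely many vertical prime divisors $\Gamma$.

Let $v$ be archimedean. Cover $X(\CC_v)$ by finitely many closed coordinate polydiscs $U=\{|z_1|,\dots,|z_n|\le1\}$, near each of which the generators are trivialized so that $1_Y$ is represented by $1$ or by $z_1$. On $U$, the section $s$ is represented by a holomorphic function $f$, and $s\cdot1_Y^k$ by $f$ or $z_1^kf$. The pointwise norms of the two sections agree with the absolute values of these functions up to a factor $e^{O(m)}$. Finally, $\max_U|z_1^kf|=\max_U|f|$, since both maxima are attained on $|z_1|=1$.
\end{proof}

The second lemma is Yuan's summation formula \cite[Thm.~2.6]{Yua09}. We need it uniformly in $\ol H$, so we include a proof. It uses the usual slicing of a convex body (compare \cite{RS58}).

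\begin{lemma}\label{lem:sum}
For any integer combination $\ol H$ of the generators, with $N=h^0(X,H)$,
$$\hchi(\ol H)=\sum_{\al}F[\ol H](\al)+O\big(N\log(N+1)\big).$$
\end{lemma}

\begin{proof}
Write $\nu(H)=\{\al_1<\dots<\al_N\}$. Choosing one section in each $H^0(X,H)(\al_i)$ gives a basis of $H^0(X,H)$, with coordinates $z_1,\dots,z_N$. Give the unit disc of each $K_v$ volume $1$. Then $\hchi(\ol H)=\sum_v\log\mathrm{vol}(B_v)+O(N)$.

Fix $v$ and put $B^i=B_v\cap\{z_1=\dots=z_{i-1}=0\}$, where $B^{N+1}=\{0\}$ has volume $1$. Since $K$ is dense in $K_v$, the coordinate $z_i$ maps $B^i$ onto the closed disc of radius $r_i=\exp F_v[\ol H](\al_i)$. We estimate $\rho_i=\mathrm{vol}(B^i)/\mathrm{vol}(B^{i+1})$ by Fubini's theorem.

If $v$ is finite, each fiber is a translate of $B^{i+1}$. So $r_i/q_v<\rho_i\le r_i$, with equality if $r_i\in q_v^{\Z}$. By \eqref{eq:model}, equality holds whenever $\mathcal X$ has reduced fiber at $v$ and the generators carry the model metrics at $v$. This excludes only a fixed finite set of places.

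If $v$ is archimedean, each fiber $S$ satisfies $\frac12(S-S)\subset B^{i+1}$. So $\mathrm{vol}(S)\le\mathrm{vol}(B^{i+1})$ by the Brunn--Minkowski inequality. By convexity, each fiber over $|z_i|\le r_i/N$ contains a translate of $(1-\frac1N)B^{i+1}$, whose volume is at least $e^{-2}\mathrm{vol}(B^{i+1})$. Hence $e^{-2}(r_i/N)^{n_v}\le\rho_i\le r_i^{n_v}$.

As $\mathrm{vol}(B_v)=\prod_i\rho_i$, the lemma follows by taking logarithms and summing over $i$ and $v$.
\end{proof}

\section{The boundary and interior contributions}\label{sec:boundary}

In this section and the next, $X=C$ is a curve of genus $g$. By Riemann--Roch, $\nu(H)$ lies in $[0,\deg H]$ and contains every integer in $[0,\deg H-2g]$. In particular $\Delta(L)=[0,d]$. We include an adelic extension $\ol x_0$ of $\shO(x_0)$ among the generators.

\begin{proposition}\label{prop:tail}
Let $\ol H$ have size $O(m)$, and let $k$ be an integer with $0\le k\le\deg H$.
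\begin{enumerate}
\item If $k\in\nu(H)$, then $F[\ol H](k)\le O(m)$.
\item We have $\displaystyle\sum_{j\ge k}F[\ol H](j)=\hchi(\ol H-k\ol x_0)+O\big((\deg H-k+1)\,m\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Trivialize $\shO(x_0)$ near $x_0$ by $1_{x_0}/t$. For each $j\ge0$, multiplication by $1_{x_0}^k$ is a bijection from the sections of $H-kx_0$ with lowest term $t^j$ to the sections of $H$ with lowest term $t^{j+k}$. So $j+k\in\nu(H)$ if and only if $j\in\nu(H-kx_0)$, and in that case Lemma~\ref{lem:division} gives
$$F[\ol H](j+k)=F[\ol H-k\ol x_0](j)+O(m).$$
For (1), take $j=0$. The sup norm of a section is at least its norm at $x_0$, so
$$F[\ol H-k\ol x_0](0)\le\widehat{\deg}\big((\ol H-k\ol x_0)|_{x_0}\big)=O(m).$$
For (2), sum over the at most $\deg H-k+1$ values of $j$, and apply Lemma~\ref{lem:sum} to $\ol H-k\ol x_0$.
\end{proof}

Away from the endpoint $d$, the discrete transforms form a convergent Riemann sum. As in \cite[\S3]{Ye26}, this follows from superadditivity.

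\begin{lemma}\label{lem:bulk}
For $0<a<d$, we have $\displaystyle\lim_{m\to\infty}\frac1{m^2}\sum_{j<am}F[m\ol L](j)=\int_0^ac[\ol L](\al)\dd\al$.
\end{lemma}

\begin{proof}
For large $m$, every integer $0\le j<am$ lies in $\nu(mL)$. By \eqref{eq:limit}, the step functions $\frac1mF[m\ol L](\lfloor m\al\rfloor)$ converge to $c[\ol L](\al)$ on $(0,a)$. They are uniformly bounded above by Proposition~\ref{prop:tail}(1). By dominated convergence, it suffices to bound them uniformly below.

Fix an integer $q>0$ such that $p=qd-2g$ exceeds $aq$. Given $0\le j<am$, write $j=\mu p+j'$ with $0\le j'<p$. For large $m$ we have $\mu q\le(aq/p)m\le m-q$. So we can write $m=\mu q+\mu'q+m'$ with $\mu'\ge0$ and $q\le m'<2q$. Then $0,p\in\nu(qL)$ and $j'\in\nu(m'L)$, and \eqref{eq:super} gives
$$F[m\ol L](j)\ge\mu F[q\ol L](p)+\mu'F[q\ol L](0)+F[m'\ol L](j').$$
Here $\mu+\mu'\le m$, and $(m',j')$ lies in a fixed finite set. This is the required bound.
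\end{proof}

\section{The equality}\label{sec:equality}

\subsection{Two classical theorems}

Fix a regular projective model $\shC$ of $C$ over $O_K$. A hermitian line bundle on $\shC$, possibly twisted by a vertical $\Q$-divisor, induces an adelic line bundle on $C$, which we denote by the same symbol. It is \textit{relatively semipositive} if its curvature and its degrees on all vertical curves are nonnegative. It is \textit{flat} if these all vanish.

\begin{theorem}[Hodge index theorem; {\cite[Thm.~4]{Fal84}, \cite{Hri85}}]\label{thm:hodge}
Every $P\in\Pic^0(C)$ has a flat extension $\ol P$, and every flat extension satisfies $\ol P^2=-2[K:\Q]\,\hat h(P)$.
\end{theorem}

\begin{theorem}[Hilbert--Samuel formula; {\cite{GS92}, \cite[Thm.~1.4]{Zha95a}}]\label{thm:HS}
Let $\ol M$ and $\ol E$ be hermitian line bundles on $\shC$. Suppose that $\ol M$ is relatively semipositive and has positive degree on $C$. Then
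$$\hchi(l\ol M+\ol E)=\tfrac12\ol M^2\,l^2+o(l^2)\qquad(l\to\infty).$$
\end{theorem}

This form of Theorem~\ref{thm:HS} is also recalled in \cite[\S1.3]{Yua08}.

From now on, $\ol x_0$ is the line bundle of the closure of $x_0$ in $\shC$, with a hermitian metric of positive curvature. It is relatively semipositive, because an effective horizontal divisor meets vertical curves nonnegatively.

\begin{corollary}\label{cor:HS}
Let $\ol P_1,\dots,\ol P_r$ be flat, and let $b_1,\dots,b_r$ and $\eps>0$ be rational. Put $\ol H_m=\sum_i\lfloor b_im\rfloor\ol P_i+\lfloor\eps m\rfloor\ol x_0$. Then
$$\lim_{m\to\infty}\frac{\hchi(\ol H_m)}{m^2}=\frac12\Big(\sum_ib_i\ol P_i+\eps\,\ol x_0\Big)^2.$$
\end{corollary}

\begin{proof}
For a sufficiently divisible $q$, the bundle $\ol H_q=q(\sum_ib_i\ol P_i+\eps\,\ol x_0)$ is a relatively semipositive hermitian line bundle of degree $q\eps$. For $0\le e<q$ we have $\ol H_{lq+e}=l\ol H_q+\ol H_e$. Replace the summand $\ol H_e$ by a hermitian line bundle on $\shC$ with the same generic fiber. This changes each value of $F$ by $O(1)$, and so changes $\hchi$ by $o(l^2)$ by Lemma~\ref{lem:sum}. Now apply Theorem~\ref{thm:HS} for each $e$.
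\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ol P$ be a flat extension of $P=L-dx_0$, and take $\ol L,\ol P,\ol x_0$ as generators. Fix a rational $\eps\in(0,d)$ and put $k=md-\lfloor\eps m\rfloor$. By Lemma~\ref{lem:sum},
$$\hchi(m\ol L)=\sum_{j<(d-\eps)m}F[m\ol L](j)+\sum_{j\ge k}F[m\ol L](j)+o(m^2).$$
The second sum has at most $\eps m+1$ terms. By \eqref{eq:change}, replacing $\ol L$ by $\ol P+d\,\ol x_0$ changes each of them by $O(m)$. Proposition~\ref{prop:tail}(2), applied to $m\ol P+md\,\ol x_0$, therefore gives
$$\sum_{j\ge k}F[m\ol L](j)=\hchi\big(m\ol P+\lfloor\eps m\rfloor\ol x_0\big)+O(\eps m^2+m).$$
The implied constant is independent of $\eps$, since $0\le k\le md$.

Divide by $m^2$ and let $m\to\infty$. Lemma~\ref{lem:bulk} and Corollary~\ref{cor:HS} yield
$$\frac12\vol(\ol L)=\int_0^{d-\eps}c[\ol L](\al)\dd\al+\frac12(\ol P+\eps\,\ol x_0)^2+O(\eps).$$
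Now let $\eps\to0$. The function $c[\ol L]$ is bounded above by Proposition~\ref{prop:tail}(1), so monotone convergence applies to the integral. By Theorem~\ref{thm:hodge},
$$D(\ol L)=-\tfrac12\ol P^2=[K:\Q]\,\hat h(L-dx_0).$$
The last assertion holds because $\hat h$ vanishes exactly on torsion classes.
\end{proof}

\section{The higher dimensional case}\label{sec:higher}

\subsection{Boundary sums in real directions}

We first extend the upper bound for the boundary sum to sequences of line bundles on $C$ that are not multiples of a fixed one.

\begin{lemma}\label{lem:real}
Let $\ol L_i$ be finitely many adelic line bundles on $C$. Let $\ol H_m=\sum_ia_{m,i}\ol L_i$, where the integers $a_{m,i}$ satisfy $a_{m,i}/m\to a_i\in\R$ and $\sum_ia_i\deg L_i>0$. Put $P=\sum_ia_i\big(L_i-(\deg L_i)x_0\big)\in\Pic^0(C)_\R$. Then
$$\limsup_{\eps\to0^+}\ \limsup_{m\to\infty}\ \frac1{m^2}\sum_{j\ge\deg H_m-\eps m}F[\ol H_m](j)\le-[K:\Q]\,\hat h(P).$$
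\end{lemma}

\begin{proof}
Base change to a finite extension $K'$ preserves $\nu(H_m)$ and $\hat h$. The transform $F$ over $K'$ is at least $[K':K]$ times the transform over $K$, because the infima run over larger sets. So it suffices to prove the lemma over $K'$. We may thus assume that every $L_i$ is an integer combination of $x_0$ and of points $y_1,\dots,y_r\in C(K)$.

Let $\ol P_l$ be a flat extension of $P_l=y_l-x_0$, and put $\ol y_l=\ol P_l+\ol x_0$. By \eqref{eq:change}, a change of metrics alters the sum by $O(\eps m^2+m)$. So we may assume that
$$\ol H_m=\sum_lb_{m,l}\ol P_l+(\deg H_m)\,\ol x_0,\qquad \frac{b_{m,l}}m\to b_l,\qquad P=\sum_lb_lP_l.$$
Let $0<\eps<\sum_ia_i\deg L_i$, and let $m$ be large. By Proposition~\ref{prop:tail}(2), the sum in the statement is $\hchi(\ol E_m)+O(\eps m^2)$, where $\ol E_m=\sum_lb_{m,l}\ol P_l+\lfloor\eps m\rfloor\ol x_0$.

Next we round the coefficients down. Choose rationals $b_l'<b_l$ and $\eps'>0$ with $\eps'+\sum_l(b_l-b_l')<\eps$, and put $\ol E_m'=\sum_l\lfloor b_l'm\rfloor\ol P_l+\lfloor\eps'm\rfloor\ol x_0$. For large $m$, the difference $\ol E_m-\ol E_m'$ is a combination of $\ol x_0,\ol y_1,\dots,\ol y_r$ with nonnegative integer coefficients. Let $y$ be one of these $r+1$ points. Lemma~\ref{lem:sum} and both parts of Proposition~\ref{prop:tail}, with $y$ as the base point, give
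$$\hchi(\ol E)\le\hchi(\ol E-k\ol y)+O\big((\deg E+1)m\big)$$
for $\ol E$ of size $O(m)$ and $0\le k\le\deg E$. Apply this once at each of the $r+1$ points. All degrees that occur lie in $[0,\eps m]$, so $\hchi(\ol E_m)\le\hchi(\ol E'_m)+O(\eps m^2)$.

By Corollary~\ref{cor:HS}, the inner upper limit in the statement is at most $\frac12(\sum_lb_l'\ol P_l+\eps'\ol x_0)^2+O(\eps)$. As $\eps\to0$, this tends to $\frac12(\sum_lb_l\ol P_l)^2$. That number is $-[K:\Q]\hat h(P)$, because the two quadratic forms in $(b_l)$ agree on $\Z^r$ by Theorem~\ref{thm:hodge}.
\end{proof}

\subsection{The lower bound}

The passage to the curve $C$ in Steps 1 and 2 follows \cite[\S6]{Ye26}. We then use Fatou's lemma, so that Lemma~\ref{lem:real} is needed in only one direction at a time.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Choose adelic extensions $\ol N_i$. For $m\ge1$ and $a=(a_0,\dots,a_{n-2})\in\mathbb N^{n-1}$, put
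$$\ol M_i=m\ol L|_{X_i}-\sum_{l<i}a_l\ol N_l|_{X_i}\quad(0\le i\le n-1),\qquad\ol H_{m,a}=\ol M_{n-1}.$$

\textit{Step 1: restriction to $C$.} Let $s\in H^0(X,mL)$ have lowest term $t^{(a,j)}$. Then $a=O(m)$, since $\Delta(L)$ is bounded. For $i=0,\dots,n-2$ in turn, divide by $1_{X_{i+1}}^{a_i}$ and restrict to $X_{i+1}$. With $N_i$ trivialized by $1_{X_{i+1}}/t_{i+1}$, the result is a section of $H_{m,a}$ with lowest term $t_n^j$. Each division changes the logarithm of the sup norm by $O_v(m)$, by Lemma~\ref{lem:division}, and restriction does not increase it. Hence $j\in\nu(H_{m,a})$ and
\begin{equation}\label{eq:restrict}
F[m\ol L](a,j)\le F[\ol H_{m,a}](j)+O(m).
\end{equation}
By Proposition~\ref{prop:tail}(1), there is then a constant $\kappa\ge0$ with $F[m\ol L]\le\kappa m$ for all $m$. Also $j\le\deg H_{m,a}$, so the nonconstant affine function
$$\ell(\be,\gamma)=\deg(L|_C)-\sum_i\be_i\deg(N_i|_C)-\gamma\qquad(\be\in\R^{n-1},\ \gamma\in\R)$$
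is nonnegative on $\Delta(L)$ and positive on $\Delta(L)^\circ$.

\textit{Step 2: extension from $C$.} Let $\Sigma=\{\be\in\R_{>0}^{n-1}:\sum_i\lambda_i\be_i<1\}$. Fix $\be\in\Sigma$ and take $a=\lfloor m\be\rfloor$, rounded coordinatewise. For $0\le i\le n-2$, the class $\frac1m\big(M_i-(a_i+1)N_i-K_{X_i}\big)$ tends to
$$\Big(1-\sum_{l\le i}\lambda_l\be_l\Big)L|_{X_i}+\sum_{l\le i}\be_l\big(\lambda_lL|_{X_i}-N_l|_{X_i}\big),$$
which is ample. For large $m$, Kodaira vanishing therefore gives $H^1(X_i,M_i-(a_i+1)N_i)=0$. So every section of $M_{i+1}$ extends to a section of $M_i-a_iN_i$. Reversing the procedure of Step 1, we find that $(a,j)\in\nu(mL)$ for every $j\in\nu(H_{m,a})$.

\textit{Step 3: integration.} We use two standard properties of Okounkov bodies. First, $m^{-n}\#\nu(mL)\to\mathrm{vol}\,\Delta(L)$ \cite[Thm.~A]{LM09}. Second, by a theorem of Khovanskii, each convex body $Q\subset\Delta(L)^\circ$ satisfies $mQ\cap\Z^n\subset\nu(mL)$ for large $m$ \cite[Cor.~2.2]{Yua09}.

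Put $G_m=\kappa-\frac1mF[m\ol L]$ on $\nu(mL)$, and $G_m=0$ on the rest of $\Z^n$. Then $G_m\ge0$, and Lemma~\ref{lem:sum} gives
$$\kappa\,\mathrm{vol}\,\Delta(L)-\frac{\vol(\ol L)}{(n+1)!}=\liminf_{m\to\infty}\frac1{m^n}\sum_{\al\in\Z^n}G_m(\al).$$
Fix $Q$ as above. By \eqref{eq:limit} and Fatou's lemma, the terms with $\al\in mQ$ contribute at least $\int_Q(\kappa-c[\ol L])$ to the lower limit. The remaining terms, divided by $m^n$, add up to $\int_{\R^{n-1}}g_m$, where
$$g_m(\be)=\frac1m\sum_{j:\ (\lfloor m\be\rfloor,j)\notin mQ}G_m(\lfloor m\be\rfloor,j)\ge0.$$

Fix $\be\in\Sigma$ and $0<\eps<\min_Q\ell$, and take $a=\lfloor m\be\rfloor$. If $j\ge\deg H_{m,a}-\eps m$, then $\ell(a/m,j/m)\le\eps$, so $(a,j)\notin mQ$. For large $m$, Step 2 and \eqref{eq:restrict} thus give
$$g_m(\be)\ge-\frac1{m^2}\sum_{j\ge\deg H_{m,a}-\eps m}F[\ol H_{m,a}](j)-O(\eps).$$
Let $m\to\infty$ and then $\eps\to0$. Lemma~\ref{lem:real} shows that $\liminf_mg_m(\be)\ge[K:\Q]\,\hat h(u-\sum_i\be_iv_i)$. By Fatou's lemma again,
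$$\kappa\,\mathrm{vol}\,\Delta(L)-\frac{\vol(\ol L)}{(n+1)!}\ge\int_Q\big(\kappa-c[\ol L](\al)\big)\dd\al+[K:\Q]\int_\Sigma\hat h\Big(u-\sum_i\be_iv_i\Big)\dd\be.$$
Letting $Q$ exhaust $\Delta(L)^\circ$ and substituting $\al_i=\lambda_i\be_i$ gives the inequality of the theorem. Since $\hat h$ is positive definite on $\Pic^0(C)_\R$, the last integral vanishes only if $u$ and all the $v_i$ are torsion.
\end{proof}

\begin{thebibliography}{Zha95b}
\addcontentsline{toc}{section}{References}

\bibitem[Fal84]{Fal84} G. Faltings, \textit{Calculus on arithmetic surfaces}. Ann. of Math. (2), 119, no. 2, 387--424. 1984.

\bibitem[GS92]{GS92} H. Gillet and C. Soul\'e, \textit{An arithmetic Riemann--Roch theorem}. Invent. Math., 110, 473--543. 1992.

\bibitem[Hri85]{Hri85} P. Hriljac, \textit{Heights and Arakelov's intersection theory}. Amer. J. Math., 107, no. 1, 23--38. 1985.

\bibitem[LM09]{LM09} R. Lazarsfeld and M. Musta\c{t}\u{a}, \textit{Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. (4), 42, no. 5, 783--835. 2009.

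\bibitem[Nys14]{Nys14} D. Witt Nystr\"om, \textit{Transforming metrics on a line bundle to the Okounkov body}. Ann. Sci. \'Ec. Norm. Sup\'er. (4), 47, no. 6, 1111--1161. 2014.

\bibitem[RS58]{RS58} C. A. Rogers and G. C. Shephard, \textit{Convex bodies associated with a given convex body}. J. London Math. Soc., 33, 270--281. 1958.

\bibitem[Ye26]{Ye26} Y. Ye, \textit{Concave transforms and volumes of adelic line bundles}. Preprint. arXiv:2609.23722. 2026.

\bibitem[Yua08]{Yua08} X. Yuan, \textit{Big line bundles over arithmetic varieties}. Invent. Math., 173, 603--649. 2008.

\bibitem[Yua09]{Yua09} X. Yuan, \textit{On volumes of arithmetic line bundles II}. Preprint. arXiv:0909.3680. 2009.

\bibitem[Zha95a]{Zha95a} S. Zhang, \textit{Positive line bundles on arithmetic varieties}. J. Amer. Math. Soc., 8, no. 1, 187--221. 1995.

\bibitem[Zha95b]{Zha95b} S. Zhang, \textit{Small points and adelic metrics}. J. Algebraic Geom., 4, no. 2, 281--300. 1995.

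\end{thebibliography}

\end{document}
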